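\documentclass{amsart}
\usepackage{amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\P{\mathbb{P}}
\newcommand\A{\mathbb{A}}
\newcommand\C{\mathcal{C}}
\renewcommand\O{\mathcal{O}}
\newcommand\kbar{\overline{k}}
\newcommand\ns{{\rm ns}}

\title[A density criterion for del Pezzo surfaces of degree one]{A short proof of a density criterion for del Pezzo surfaces of degree one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Salgado and van Luijk gave a criterion for the rational points on a del Pezzo surface of degree $1$ to be Zariski dense, valid over every infinite field of characteristic different from $2$ and $3$. We prove their criterion in full by a short argument that can be checked by hand. The rigidity of $(-1)$-curves replaces a classification by computer, and the duplication formula replaces the use of modular curves and Igusa curves.
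\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $k$ be a field of characteristic different from $2$ and $3$, with algebraic closure $\kbar$. The del Pezzo surfaces of degree $1$ over $k$ are the smooth surfaces $S\subset\P(2,3,1,1)$ with an equation
\begin{equation}\label{maineq}
y^2=x^3+f(z,w)x+g(z,w),
\end{equation}
where $f$ and $g$ are forms of degrees $4$ and $6$. Such a surface contains the point $\O=(1:1:0:0)$, but it is not known whether $S(k)$ must be Zariski dense when $k$ is infinite.

Density follows from unirationality. Koll\'ar and Mella \cite{KM} proved unirationality for surfaces with a conic bundle structure. Cheltsov, Loginov, Orlov, and Prokhorov \cite{CLOP} proved it over $\mathbb{R}$, and for certain surfaces of Picard rank $1$ over other fields. A second approach, in the spirit of \cite{BT}, looks for multisections of low genus of the anticanonical pencil. It has been applied to special families by Ulas \cite{Ulas}, Desjardins and Winter \cite{DW}, Nijgh \cite{Nijgh}, and Desjardins and Jovanovic \cite{DJ}. Salgado and van Luijk \cite{SvL} turned the construction of Ulas into a criterion that does not restrict the shape of $f$ and $g$. Our goal is to simplify its proof.

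Let $U\subset \P(2,3,1,1)$ be the complement of the locus $z=w=0$, and let $\varphi\colon U\to\P^1$ be the projection to $(z:w)$. Adding $\O$ to the fiber of $S-\{\O\}$ above $t\in\P^1$ gives an anticanonical curve $S_t$. It is a Weierstrass cubic, so its smooth locus $S_t^\ns$ is a group with identity $\O$. For $Q\in S(k)-\{\O\}$, we write $\C_Q(5)$ for the variety of sections of $\varphi$ whose intersection multiplicity with $S$ at $Q$ is at least $5$. We always count $(-1)$-curves over $\kbar$.

\begin{theorem}[{\cite[Theorem 1.2]{SvL}}]\label{main}
Let $S$ be a del Pezzo surface of degree $1$, given by \eqref{maineq}, over an infinite field $k$ of characteristic different from $2$ and $3$. Let $Q\in S(k)$ be a point that is moved by the involution $y\mapsto -y$, so that its order $n$ in $S_{\varphi(Q)}^\ns(k)$ satisfies $3\le n\le\infty$. Assume the following.
\begin{itemize}
\item If $n\ge4$, then $\C_Q(5)(k)$ is infinite.
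\item If $n=5$, then the characteristic of $k$ is not $5$.
\item If $n\in\{3,5\}$, then at most five $(-1)$-curves of $S$ pass through $Q$.
\end{itemize}
Then $S(k)$ is Zariski dense in $S$.
\end{theorem}

The only earlier proof known to us is the original one, and we keep its construction. A general section in $\C_Q(5)$ meets $S$ in a sixth point. One has to show that on some component of $\C_Q(5)$ this point does not stay in one fiber, and that it has infinite order.

For the first step, \cite{SvL} compactifies the family of sections, and then classifies by computer the pairs $(S,Q)$ for which the step fails. We use valuations instead of a compactification, and we classify nothing. If the sixth point stays in one fiber, then the $(-1)$-curves in the family are the zeros of a single function. These zeros are simple because $(-1)$-curves are rigid, so we can count them by counting poles. For the second step, \cite{SvL} uses modular curves, Igusa curves, and the behavior of Kodaira types under base change. We show directly that doubling a point increases its number of poles. We also account for inseparable base changes, which the argument in \cite{SvL} does not cover (Remark \ref{insep}). We do not recover the list of exceptional pairs, which appears in the variant \cite[Theorem 7.1]{SvL} of the criterion.

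Besides the construction, we owe to \cite{SvL} the division into cases according to $n$, and the limit values $-5Q$ and $-4Q$ of the sixth point \cite[Proposition 3.9]{SvL}. We obtain the first value essentially as is done there; the second was found there by computer. Parts (2) and (3) of Lemma \ref{taylor} have counterparts for $n=5,6$, in terms of division polynomials, in \cite[Section 5]{SvL}. The suggestion that counting $(-1)$-curves might lead to another proof is made in \cite[Remark 5.8]{SvL}.

Section \ref{S:curve} describes $\C_Q(5)$, and Section \ref{S:infinity} determines the sixth point at infinity. The two steps above are carried out in Sections \ref{S:horizontal} and \ref{S:torsion} and combined in Section \ref{S:proof}. No result of \cite{SvL} is used.

\section{A curve of sections}\label{S:curve}

From now on, $k$, $S$, and $Q$ satisfy the hypotheses of Theorem \ref{main}. After a linear change of $z$ and $w$, we have $Q=(x_0:y_0:0:1)$ with $y_0\neq0$. Put $t=z/w$, and write $f(t)=\sum f_it^i$ and $g(t)=\sum g_it^i$ for $f(t,1)$ and $g(t,1)$. In the chart $w=1$, the surface is the zero locus of
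$$
W(x,y,t)=x^3+f(t)x+g(t)-y^2 .
$$
As $S$ is smooth, the partial derivatives
\begin{equation}\label{smooth}
W_x=3x^2+f(t),\qquad W_y=-2y,\qquad W_t=f'(t)x+g'(t)
\end{equation}
have no common zero on it. The same holds in the chart $z=1$.

We use the group law on $S_0$ in the following form, which is also valid when $S_0$ is singular \cite[Examples II.6.10.2, II.6.11.4 and Exercise II.6.7]{Hartshorne}. Points $P_1,\dots,P_m$ of $S_0^\ns-\{\O\}$ have sum $\O$ if and only if some polynomial in $x$ and $y$ cuts out exactly the divisor $\sum(P_i)$ on $S_0-\{\O\}$. This polynomial then has a pole of order $m$ at $\O$.

The function $\xi=x-x_0$ is a local parameter of $S_0$ at $Q$. Expand $y=\sum a_i\xi^i$ on $S_0$, and set
$$
G_4(\mu)=a_2\mu^2+3a_3\mu+a_4,\qquad G_5(\mu)=3a_3\mu^2+4a_4\mu+a_5 .
$$

\begin{lemma}\label{taylor}
The following hold, with roots taken in $\kbar$.
\begin{enumerate}
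\item We have $a_2=0$ if and only if $n=3$, and in that case $a_3\neq0$.
\item If $n=5$, then $G_4$ has two distinct roots.
\item If $n\in\{4,6\}$, then some root of $G_4$ is not a root of $G_5$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $y-a_0-a_1\xi$ has a triple pole at $\O$. It therefore vanishes to order at most $3$ at $Q$, with equality if and only if $n=3$. This proves (1). If $n>3$, then $y-a_0-a_1\xi-a_2\xi^2$ has a pole of order $4$. In the same way, $a_3=0$ if and only if $n=4$, and in that case $a_4\neq0$.

If $n\in\{5,6\}$, then a nonzero function $(\alpha+\beta\xi)y-h(\xi)$ with $\deg h\le n-3$ vanishes to order $n$ at $Q$. Necessarily $(\alpha,\beta)\neq(0,0)$, so the vanishing of the coefficients of $\xi^{n-2}$ and $\xi^{n-1}$ gives
$$
a_{n-3}a_{n-1}=a_{n-2}^2 .
$$
For $n=5$, the discriminant of $G_4$ is thus $9a_3^2-4a_2a_4=5a_3^2\neq0$, which proves (2).

Suppose that (3) fails. Since $G_5'=4G_4-2\mu G_4'$, a double root of $G_4$ is then a multiple root of $G_5$. Hence $G_5=cG_4$ for a constant $c$, that is,
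$$
3a_3=ca_2,\qquad 4a_4=3ca_3,\qquad a_5=ca_4 .
$$
For $n=4$ this contradicts $a_3=0\neq a_4$. For $n=6$ we have $a_3\ne0$, so $c\neq0$ and $a_4\neq0$. This contradicts $4a_4^2=3ca_3a_4=3a_3a_5=3a_4^2$.
\end{proof}

A section of $\varphi$ expresses $x$ and $y$ as forms in $z,w$ of degrees $2$ and $3$. The sections through $Q$ are thus given by
\begin{equation}\label{section}
x=x_0+pt+qt^2,\qquad y=y_0+y_1t+y_2t^2+y_3t^3 .
\end{equation}
Near $Q$, we can solve $W=0$ for $y$ as a power series $\eta(\xi,t)$ with $\eta(\xi,0)=\sum a_i\xi^i$. Put $Y=\eta(pt+qt^2,t)$. Along the section \eqref{section} we have $W=(Y-y)(Y+y)$, and $Y+y$ is a unit. So the section belongs to $\C_Q(5)$ if and only if $y\equiv Y \pmod{t^5}$.

Accordingly, from now on $y_i\in k[p,q]$ denotes the coefficient of $t^i$ in $Y$, and we identify $\C_Q(5)$ with the curve $\C\subset\A^2(p,q)$ given by $y_4=0$. Give $p$ weight $1$ and $q$ weight $2$. Then $y_i$ has weight at most $i$, and its part of weight $i$ is the coefficient of $t^i$ in $\sum a_j(pt+qt^2)^j$. In particular,
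\begin{equation}\label{top}
y_i=p^iG_i(q/p^2)+(\text{terms of weight less than } i)\qquad\text{for } i=4,5 .
\end{equation}
Substituting \eqref{section} in $W$ gives a polynomial of degree at most $6$ in $t$. Modulo $y_4$ we therefore have
\begin{equation}\label{residual}
W(x,y,t)=t^5(F_5+F_6t),\qquad\text{where}\quad F_5=2y_0y_5,\quad F_6=q^3+f_4q+g_6-y_3^2 .
\end{equation}

We call an irreducible component of $\C_{\kbar}$, with its reduced structure, a \emph{main component} if $p$ is not constant on it. Lemma \ref{taylor}(1) and \eqref{top} give the following description.

If $n=3$, then $y_4$ has degree $1$ in $q$. There is exactly one main component, and it is the graph of a rational function $q\in k(p)$.

If $n>3$, then $\C$ has an equation $(q+h_2)^2=h_4$, with $h_i\in k[p]$ of degree at most $i$, and all components are main. If $h_4$ is not a square in $\kbar[p]$, then $\C_{\kbar}$ is integral of geometric genus at most $1$. Otherwise it is the union of the two graphs $q=-h_2\pm\sqrt{h_4}$, which we call parabolas. One of these has infinitely many $k$-points, so $\sqrt{h_4}\in k[p]$ by interpolation, and both do.

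In all cases, \emph{every main component has geometric genus at most $1$ and contains infinitely many $k$-points, and $p$ has degree at most $2$ on it.}

\begin{lemma}\label{rigid}
The subscheme $Z\subset\A^2_{\kbar}$ given by $y_4=F_5=F_6=0$ is finite and reduced. Its points correspond to distinct $(-1)$-curves through $Q$.
\end{lemma}
\begin{proof}
By \eqref{residual}, a point of $Z$ is a section contained in $S$. This is a smooth rational curve of anticanonical degree $1$, hence a $(-1)$-curve by adjunction. Differentiating $W(x(t),y(t),t)=0$ shows that a common zero of $W_x$ and $W_y$ on the section would be a zero of $W_t$, and likewise in the chart $z=1$. By smoothness, the binary forms $3x^2+f$ and $y$ are therefore coprime.

A tangent vector $(\dot p,\dot q)$ to $Z$ at this point gives the form $\dot x=\dot pzw+\dot qz^2$ and a cubic form $\dot y$ with
$$
(3x^2+f)\dot x=2y\dot y .
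$$
So the cubic form $y$ divides the quadratic form $\dot x$, and $\dot x=0$. Thus all tangent spaces of $Z$ are zero.
\end{proof}

\section{The sixth point at infinity}\label{S:infinity}

Let $D$ be a main component and $K=\kbar(D)$ its function field. We identify the places of $K/\kbar$ with their normalized valuations. By Lemma \ref{rigid}, the functions $F_5$ and $F_6$ are not both zero in $K$, so we may set
$$
\tau=-F_5/F_6\in K\cup\{\infty\}.
$$
If $\tau\neq\infty$, we let $\theta$ be the point $(x,y)$ obtained by putting $t=\tau$ in \eqref{section}. By \eqref{residual}, it is a $K$-point of the fiber $S_\tau$. This is the sixth point of intersection.

Let $v$ be a pole of $p$, with valuation ring $R\subset K$. A bar will denote reduction at $v$. Put $r=1/p$ and $\mu=q/p^2$, so that $v(r)\in\{1,2\}$. By \eqref{top}, the expression $r^4y_4$ is a polynomial in $r$ and $\mu$ that is congruent to $G_4(\mu)$ modulo $r$. It has the same degree in $\mu$ as $G_4$, so $\mu$ is integral over $R$, and hence lies in $R$. It follows that $r^iy_i\in R$ for all $i$. The substitution $t=ru$ thus turns \eqref{section} into a pair of polynomials $x,y\in R[u]$, with $x=x_0+u+\mu u^2$, and \eqref{residual} becomes
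\begin{equation}\label{rescaled}
W(x,y,ru)=u^5(A+Bu),\qquad\text{where}\quad A=r^5F_5\in R,\quad B=r^6F_6\in R .
\end{equation}

The reduction $\gamma=(\bar x,\bar y)\colon\A^1\to\A^2$ is a finite map with $\gamma(0)=Q$. Let $u_v\in\kbar\cup\{\infty\}$ be the value of $\tau/r=-A/B$ at $v$. Put $P_v=\gamma(u_v)$ if $u_v\neq\infty$, and $P_v=\O$ otherwise. Note that \emph{if $P_v\neq\O$, then $\tau$ vanishes at $v$ and $\theta$ reduces to $P_v$.}

\begin{prop}\label{limit}
At each pole $v$ of $p$, one of the following holds.
\begin{itemize}
\item[(a)] $\min(v(A),v(B))=0$ and $P_v=-5Q$.
\item[(b)] $\min(v(A),v(B))=v(r)$ and $P_v=-4Q$.
\end{itemize}
\end{prop}
\begin{proof}
In the divisors on $S_0-\{\O\}$ below, the term $(P_v)$ is to be omitted if $P_v=\O$.

Suppose first that $A$ or $B$ is a unit. The equation of $S_0$ pulls back under $\gamma$ to $u^5(\bar A+\bar Bu)\neq0$. By the projection formula, an equation of the plane curve $\gamma_*\A^1$ cuts out $5(Q)+(P_v)$ on $S_0-\{\O\}$. A singular point of $S_0$ cannot occur in an intersection with multiplicity $1$, so $P_v\in S_0^\ns$, and (a) holds.

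Now suppose that $\bar A=\bar B=0$. Then $\gamma$ is a nonconstant map to $S_0$, so $S_0$ has a singular point $(x_1,0)$. With $X=x-x_1$ and $e=3x_1$, the equation of $S_0$ is $y^2=X^2(X+e)$. The function $V=\bar y/\bar X$ satisfies $V^2=\bar X+e$, so it is a polynomial of degree $1$ in $u$. We have
$$
\bar X=V^2-e,\qquad \bar y=V\bar X .
$$
Thus $\gamma$ is the normalization of $S_0-\{\O\}$, and it identifies the coordinate ring of that curve with $\kbar+\bar X\kbar[u]$.

Let $s$ be an element of $\{A,B,r\}$ of least valuation, and let $\alpha,\beta,\rho$ be the reductions of $A/s,B/s,r/s$. They are not all zero. Put
$$
H=W(x,y,0)=X^2(X+e)-y^2\in R[u].
$$
By \eqref{rescaled}, the polynomial $H/s$ lies in $R[u]$ and has reduction
$$
h=u^5(\alpha+\beta u)-\rho u(f_1\bar x+g_1).
$$

We claim that $\bar X$ divides $h$. Modulo $y$ we have $H\equiv X^2(X+e)$ and $H'\equiv X(3X+2e)X'$. Hence $y$ divides
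$$
X(X+e)H'-(3X+2e)X'H,\qquad\text{and, if $e=0$, also}\qquad XH'-3X'H .
$$
As $\bar y\neq0$, these divisibilities in $R[u]$ persist when we replace $H$ by $H/s$, and we may then reduce them. If $e\neq0$, the first shows that $\bar X$ divides $2e\bar X'h$. The claim follows because $\bar X$ has simple roots. If $e=0$, we take $V$ as the variable, and the second shows that $V^3$ divides $V^2h'-6Vh$. For $h=\sum c_iV^i$ this says $6c_0=5c_1=0$. Here $S_0^\ns$ is the additive group, so characteristic $5$ would force $n=5$, which is excluded. Therefore $\bar X=V^2$ divides $h$, as claimed.

Since $y_0\neq0$, we have $\bar X(0)\neq0$. Dividing $h$ by $u$, we obtain
\begin{equation}\label{conductor}
u^4(\alpha+\beta u)\equiv\rho\,(f_1x_1+g_1)\pmod{\bar X}.
\end{equation}
If $\rho=0$, then the quadratic $\bar X$ divides $\alpha+\beta u$, so $\alpha=\beta=0$, which is impossible. Hence $\rho\neq0$. Moreover, $f_1x_1+g_1=W_t(x_1,0,0)$ is nonzero by smoothness. So the right-hand side of \eqref{conductor} is a nonzero constant. In particular $(\alpha,\beta)\neq(0,0)$, which gives $\min(v(A),v(B))=v(r)$ and $u_v=-\alpha/\beta$.

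Finally, \eqref{conductor} says that $u^4(\alpha+\beta u)$ is a regular function on $S_0-\{\O\}$ that does not vanish at the singular point. It cuts out $4(Q)+(P_v)$, so (b) holds.
\end{proof}

\begin{remark}
The claim in this proof is an instance of the classical principle that deformations of a plane curve that preserve the geometric genus are governed by the conductor ideal (cf.~\cite{DH}).
\end{remark}

\section{A horizontal component}\label{S:horizontal}

We now find a main component on which the sixth point does not stay in one fiber. The extra information in the next proposition serves to deal with inseparability.

\begin{prop}\label{horizontal}
There is a main component on which $\tau$ is not constant and has a zero $v$ with the following property.
\begin{enumerate}
\item If $n\notin\{3,5\}$, then $v(\tau)\in\{1,2\}$.
\item If $n\in\{3,5\}$, then $\theta$ reduces at $v$ to a point of order $n$ in $S_0^\ns$.
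\end{enumerate}
\end{prop}
\begin{proof}
For (1), it suffices to find a pole $v$ of $p$ with $u_v\neq0,\infty$, since then $v(\tau)=v(r)$.

\smallskip
\noindent\textbf{Case 1}: $n>6$. Take any pole $v$ of $p$ on any main component. By Proposition \ref{limit} we have $P_v\neq Q,\O$, so $u_v\neq0,\infty$.

\smallskip
\noindent\textbf{Case 2}: $n\in\{4,6\}$. By Lemma \ref{taylor}(3), there is a root $\mu_0$ of $G_4$ with $G_5(\mu_0)\neq0$. The curve $r^4y_4=0$ in the $(r,\mu)$-plane passes through $(0,\mu_0)$ and does not contain the line $r=0$. A branch through this point is a pole $v$ of $p$ on a main component, with $\bar A=2y_0G_5(\mu_0)\neq0$. Hence $u_v\neq0$. Proposition \ref{limit} gives $P_v=-5Q\neq\O$, so $u_v\neq\infty$.

\smallskip
For (2), recall that $Z$ has at most five points, by hypothesis and Lemma \ref{rigid}. Suppose that $\tau$ is constant, possibly $\infty$, on a main component $D$. Then on $D$ the functions $F_5$ and $F_6$ are constant multiples of one of them, say $\lambda$. The zeros of $\lambda$ on the affine curve $D$ are the points of $Z\cap D$. As $Z$ is reduced, $\lambda$ generates the maximal ideal of the local ring of $D$ at each of them. They are thus smooth points of $D$ and simple zeros of $\lambda$. Consequently,
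\begin{equation}\label{count}
\#(Z\cap D)=\deg\lambda\quad\text{if $\lambda$ has a pole at every place not centered on $D$.}
\end{equation}

\smallskip
\noindent\textbf{Case 3}: $n=3$. Let $D$ be the main component and $v$ the pole of $p$. Then $P_v=\pm Q$, so $\tau$ vanishes at $v$ and $\theta$ reduces to a point of order $3$. Suppose that $\tau$ is constant. Then $\tau=0$, so $A=0$ and $P_v=Q\neq-4Q$. By Proposition \ref{limit}, the element $B$ is a unit, so $\lambda=F_6$ has a pole of order $6$ at $v$. At any other place not centered on $D$, the function $p$ is regular and $q$ has a pole. As $y_3$ has degree at most $1$ in $q$, formula \eqref{residual} shows that $F_6$ has a pole there too. Now \eqref{count} gives $\#Z\ge6$, a contradiction.

\smallskip
\noindent\textbf{Case 4}: $n=5$. By Lemma \ref{taylor}(2), the curve $\C$ is reduced and $v(r)=1$ at every pole $v$ of $p$. Since $q$ is integral over $\kbar[p]$, the places not centered on a component are exactly the poles of $p$.

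Suppose that $\tau$ is constant on every component. At each pole $v$ of $p$, Proposition \ref{limit} gives $v(r^5F_5)\le1$ or $v(r^6F_6)\le1$, so $\lambda$ has a pole of order at least $4$. If $\C_{\kbar}$ is integral, then $p$ has two poles, and \eqref{count} gives $\#Z\ge8$. Otherwise $\C_{\kbar}$ consists of two distinct parabolas. These have at most two common points, so $\#Z\ge4+4-2=6$. Both conclusions are impossible.

Hence $\tau$ is not constant on some component $D$. Let $v$ be any zero of $\tau$. If $v$ is centered on $D$, then $\theta$ reduces to $Q$ by \eqref{section}. If not, then $v$ is a pole of $p$, and $\tau/r$ is regular at $v$ because $v(r)=1$. So $\theta$ reduces to $P_v\neq\O$. This is a multiple of $Q$, and therefore has order $5$.
\end{proof}

\section{Torsion in a separable base change}\label{S:torsion}

Let $E$ be the elliptic curve $y^2=x^3+f(t)x+g(t)$ over $\kbar(t)$. The next result is the separable case of \cite[Theorem 6.4]{SvL}; the point $Q$ plays no role in it. Our proof uses the duplication formula as in the theorem of Nagell and Lutz, and differentiation as in Davenport's inequality \cite{Davenport}.

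\begin{prop}\label{notorsion}
If $K$ is a finite separable extension of $\kbar(t)$ of genus at most $1$, then $E(K)$ is torsion free.
\end{prop}
\begin{proof}
Put $d=[K:\kbar(t)]$. Let $P=(x,y)$ be a nonzero point of $E(K)$, and put $b=3x^2+f(t)$. At each place $v$ of $K$ we work in the chart $w=1$ or $z=1$, by setting
$$
(x_v,y_v,b_v,t_v)=
\begin{cases}
(x,y,b,t)&\text{if } v(t)\ge0,\\
(x/t^2,\,y/t^3,\,b/t^4,\,1/t)&\text{if } v(t)<0.
\end{cases}
$$
By separability the differential ${\rm d}t$ is nonzero, and by the assumption on the genus its divisor has degree at most $0$. Put $\delta_v=v({\rm d}t_v)\ge0$. As $t$ has $d$ poles, counted with multiplicity, we have
\begin{equation}\label{degrees}
\sum_v\delta_v\le2d,\qquad \sum_vv(y_v)=3d\ \text{ if } y\neq0,\qquad \sum_vv(b_v)=4d\ \text{ if } b\neq0 .
\end{equation}

We claim that if $v(y_v)>\delta_v$, then $x_v$ is regular at $v$ and $v(b_v)\le\delta_v$. The first assertion follows from the Weierstrass equation. Differentiating that equation gives
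$$
W_t\,{\rm d}t_v=2y_v\,{\rm d}y_v-b_v\,{\rm d}x_v,
$$
where $W_t$ is the derivative in \eqref{smooth} for the chart in use. If $y_v$ and $b_v$ both vanished to order greater than $\delta_v$, then so would the right-hand side. But $W_t$ would be a unit by smoothness, so the left-hand side would have order exactly $\delta_v$. This proves the claim.

If $y=0$, then the claim applies at every place, and \eqref{degrees} gives $4d\le2d$. Hence $y\neq0$ and $2P\neq\O$. Define
$$
N(P)=\sum_v\max(0,-v(y_v)).
$$
At a place with $v(y_v)>\delta_v$, the claim shows that the slope $m=b_v/(2y_v)$ has a pole of order at least $v(y_v)-\delta_v$. The $y$-coordinate of $2P$ in the same chart is $-m^3+3mx_v-y_v$, and its pole has three times the order of that of $m$. With \eqref{degrees}, we obtain
$$
N(2P)\ge3\sum_v\max(0,v(y_v)-\delta_v)\ge3\big(N(P)+3d-2d\big)>N(P).
$$
By induction, the points $P,2P,4P,\dots$ are all distinct.
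\end{proof}

\begin{remark}\label{insep}
Separability is not assumed in the statement of \cite[Theorem 6.4]{SvL}, but its proof applies the Riemann--Hurwitz formula, and the assumption is needed. In characteristic $5$, the surface $y^2=x^3+3w^4x+z^6$ is smooth. Over the rational function field $\kbar(t^{1/5})$, put $s=t^{6/5}$. Then
$$
P=\big(s^2+2s-1,\ (s+1)^2(s-1)\big)
$$
lies on $E$. We have $x(2P)=-s^2+2s+1$ and $x(4P)=x(P)$, so $P$ has order $5$. As we now show, Theorem \ref{main} is not affected.
\end{remark}

\section{Proof of the main theorem}\label{S:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take a main component $D$ and a place $v$ as in Proposition \ref{horizontal}. The field $K=\kbar(D)$ has genus at most $1$. We view it as a finite extension of $\kbar(t)$ through $t\mapsto\tau$, so that $\theta$ is a nonzero point of $E(K)$. We first show that $\theta$ has infinite order.

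If $n\notin\{3,5\}$, then $v(\tau)\in\{1,2\}$, so ${\rm d}\tau\neq0$. Thus $K/\kbar(\tau)$ is separable, and Proposition \ref{notorsion} applies.

Suppose that $n\in\{3,5\}$ and that $\theta$ has finite order. The smooth locus of a Weierstrass model over a discrete valuation ring is a group scheme \cite[Theorem IV.5.3]{Silverman}, so reduction at $v$ is a homomorphism on the points with nonsingular reduction. Hence $n$ divides the order of $\theta$, and some multiple $\theta'$ of $\theta$ has order exactly $n$. As $n$ is invertible in $k$, the coordinates of $\theta'$ generate a separable extension of $\kbar(\tau)$. This extension lies in $K$, so it has genus at most $1$, contradicting Proposition \ref{notorsion}.

Now let $F\in\kbar[x,y,t]$ vanish at all $k$-points of the chart $w=1$ of $S$, and fix $j\ge1$. Both $\tau$ and $\theta$ are given by rational functions in $p,q$ with coefficients in $k$. So for all but finitely many of the infinitely many $k$-points $c$ of $D$, the fiber $S_{\tau(c)}$ is smooth and $j\theta$ specializes to the $k$-point $j\cdot\theta(c)\neq\O$ on it. The function $F(j\theta,\tau)\in K$ therefore has infinitely many zeros, so it is zero. As the points $j\theta$ are distinct, $F$ vanishes on the generic fiber $E$, and hence on the whole chart. Thus $S(k)$ is Zariski dense in $S$.
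\end{proof}

\end{document}
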